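\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemman}{Lemma}[section]
\newtheorem{propositionn}[lemman]{Proposition}
\newtheorem{questionn}[lemman]{Question}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[ ]{on the class number of a product of two groups of coprime orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=AB$ be a finite group, where $A$ and $B$ are subgroups of coprime orders and $|B|$ is odd, and let $k(G)$ be the number of conjugacy classes of $G$. Kazarin and Sangroniz asked whether $k(G)\leq k(A)k(B)$. We prove that $k(G)\leq k(A)k(B)^{17}$, with no solvability assumption. We also prove that $k(G)\leq |B:B\cap R|^2k(A)k(B)$, where $R$ is the largest normal $\pi(A)$-separable subgroup of $G$. We do not settle the original question when $R<G$, and we show that the orbit inequality behind our proofs fails for $PSL(2,59)$.
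\end{abstract}

\maketitle

\section{Introduction}

Groups and sets are finite throughout, and groups act on the right. We follow the notation of \cite{Is}. The number of conjugacy classes of a group $G$ is denoted by $k(G)$. It is not monotone on subgroups, and the basic tool for comparing class numbers is the following.

\begin{theorem*}\cite{Ga}
If $H\leq G$, then $k(H)/|G:H|\leq k(G)\leq |G:H|\,k(H)$. If $N\lhd G$, then $k(G)\leq k(N)k(G/N)$.
\end{theorem*}

We call $G=AB$ \textbf{a coprime factorization} if $A$ and $B$ are subgroups with $(|A|,|B|)=1$. If one factor is normal, the above theorem gives $k(G)\leq k(A)k(B)$. Kazarin and Sangroniz asked whether this inequality holds for every coprime factorization \cite[Problem 14.44]{Ko}. Reid \cite{Re} obtained restrictions on a minimal solvable counterexample. A related inequality of Pyber, with Sylow subgroups in place of $A$ and $B$, was verified for symmetric and alternating groups in \cite{BV}.

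For an arbitrary coprime factorization, the above theorem gives $k(G)\leq k(A)|B|$, but $|B|$ is not bounded by a fixed power of $k(B)$. Our main result is a bound in terms of the two class numbers which is linear in one and polynomial in the other. At least one factor has odd order, so the hypothesis on $B$ is only a choice of notation.

\begin{theorem}\label{A}
Let $G=AB$ be a coprime factorization with $|B|$ odd. Then
$$k(G)\leq k(A)\,k(B)^{17}.$$
\end{theorem}

This falls short of a full solution of Problem 14.44, which asks for the exponent $1$. The next theorem locates the loss. Recall that a group is \textbf{$\pi$-separable} if each of its composition factors is a $\pi$-group or a $\pi'$-group.

\begin{theorem}\label{B}
Let $G=AB$ be a coprime factorization, let $\pi=\pi(A)$, and let $R$ be the largest normal $\pi$-separable subgroup of $G$. Set $m=|B:B\cap R|$. Then
$$k(G)\leq m\,k(A)\,k(B\cap R)\leq m^2\,k(A)\,k(B).$$
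\end{theorem}

Thus the ratio $k(G)/k(A)k(B)$ is bounded in terms of $G/R$ alone, and there is no loss when $R=G$. The classification of finite simple groups is not used for Theorem \ref{B}. It enters the proof of Theorem \ref{A} through \cite{AF}.

For the sake of induction we replace conjugacy classes by orbits on labelled sets. \textbf{A $\pi$-set} for $G$ is a $G$-set $\Omega$ in which each point $\omega$ carries a $\pi$-element $\widehat\omega$ of $G$, called its \textbf{label}, such that
$$\omega\widehat\omega=\omega\quad\text{and}\quad \widehat{\omega g}=\widehat\omega^{\,g}\quad\text{for all } g\in G.$$
These are special cases of the familiar crossed $G$-sets. Note that $\widehat\omega\in Z(G_\omega)$. For $H\leq G$, let $\Omega_H$ be the set of points with label in $H$, and let $\Omega_H/H$ be the set of $H$-orbits on it. For a $\pi$-set $\Omega$ and a $\pi'$-set $\Delta$, put
$$\Omega*\Delta=\{(\omega,\delta)\in\Omega\times\Delta\mid \omega\widehat\delta=\omega \text{ and } \delta\widehat\omega=\delta\}.$$

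\begin{theorem}\label{C}
Let $G$ be a $\pi$-separable group with a Hall $\pi$-subgroup $A$ and a Hall $\pi'$-subgroup $B$. If $\Omega$ is a $\pi$-set and $\Delta$ is a $\pi'$-set for $G$, then
$$|(\Omega*\Delta)/G|\leq |\Omega_A/A|\cdot|\Delta_B/B|.$$
\end{theorem}

Taking two coset spaces with all labels trivial, we obtain the following.

\begin{corollary}\label{D}
Let $G$, $A$ and $B$ be as in Theorem \ref{C}. Then
$$|U\backslash G/W|\leq |U\backslash G/A|\cdot|W\backslash G/B|$$
for all subgroups $U$ and $W$ of $G$.
\end{corollary}

\section{The proofs of Theorems \ref{B} and \ref{C}}

We begin with two standard facts on coprime action.

\begin{lemman}\label{coprime}
Let $N$ be a normal $\pi$-subgroup of a group $G$, and let $y$ be a $\pi'$-element of $G$.
\begin{enumerate}
\item[a)] If $y$ stabilizes an $N$-orbit $D$ in a $G$-set, then $y$ has a fixed point in $D$, and its fixed points in $D$ form one $C_N(y)$-orbit.
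\item[b)] Every $\pi'$-element of $yN$ is $N$-conjugate to $y$.
\end{enumerate}
\end{lemman}

\begin{proof}[\textbf{Proof}]
Part (a) is Glauberman's lemma \cite[Lemma 3.24]{Is} for the action of $\langle y\rangle$ on $N$. Let $z\in yN$ be a $\pi'$-element. Then $\langle y\rangle$ and $\langle z\rangle$ are complements to $N$ in $N\langle y\rangle$. By the Schur-Zassenhaus theorem there is $n\in N$ with $y^n\in\langle z\rangle\cap zN=\{z\}$.
\end{proof}

The next lemma removes a normal $\pi$-subgroup from an action without losing fixed points. It is similar in spirit to the Hartley-Turull lemma \cite{HT}, which replaces a group under coprime action by an abelian group affording the same permutation action. Here the quotient $X/K$ need not have order coprime to $|K|$.

\begin{lemman}\label{replace}
Let $K$ be a normal $\pi$-subgroup of a group $X$, write $\overline X=X/K$, and let $F$ be an $X$-set. Then there is an $\overline X$-set $F'$ such that
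$$|\Fix_F(H)|\leq|\Fix_{F'}(\overline H)|\quad\text{for all } H\leq X,$$
with equality whenever $H$ is a cyclic $\pi'$-group.
\end{lemman}

\begin{proof}[\textbf{Proof}]
We use induction on $|X|$. Treating the orbits separately, we may assume that $F$ is transitive. The case $|F|=1$ is clear, so let $|F|>1$. Let $E$ be a $K$-orbit on $F$, and let $Y\geq K$ be its setwise stabilizer.

Suppose first that $Y<X$. Induction applied to $(Y,K,E)$ gives a $\overline Y$-set $E'$. Let $F'$ be the $\overline X$-set induced from $E'$. If $T$ is a right transversal for $Y$ in $X$, then
$$|\Fix_F(H)|=\sum_{t\in T,\ tHt^{-1}\leq Y}|\Fix_E(tHt^{-1})|.$$
The corresponding formula for $|\Fix_{F'}(\overline H)|$ has the same range of summation, because $K\leq Y$. Both assertions follow term by term.

Now suppose that $Y=X$, so that $K$ is transitive on $F$. Let $Z$ be the stabilizer of a point. Then $Z<X$ and $X=ZK$, and we identify $Z/(Z\cap K)$ with $\overline X$. Let $F'$ be given by induction applied to $(Z,Z\cap K,F)$. If $H\leq X$ has no fixed point on $F$, the inequality is trivial. Otherwise $H^u\leq Z$ for some $u\in K$, and so
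$$|\Fix_F(H)|=|\Fix_F(H^u)|\leq|\Fix_{F'}(\overline{H^u})|=|\Fix_{F'}(\overline H)|.$$
A cyclic $\pi'$-subgroup $H$ has a fixed point by Lemma \ref{coprime}(a), and for such $H$ the middle inequality is an equality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
Choose a counterexample with $|G|$ least. Equality holds when $G=1$, so $G\neq1$. The statement is symmetric in $\pi$ and $\pi'$, so we may assume that $G$ has a normal $\pi$-subgroup $N\neq 1$. Write $\overline G=G/N$. Both sides of the inequality are additive in $\Delta$, so we may also assume that $\Delta$ is transitive. We construct a counterexample for $\overline G$ in four steps.\vspace{0.13 cm}

\textbf{1)} Construction of a $\pi$-set $\Omega'$ and a $\pi'$-set $\Delta'$ for $\overline G$.\vspace{0.13 cm}

Let $\Omega'$ be the set of $N$-orbits on $\Omega$, and give $\omega N$ the label $\widehat\omega N$. This is a $\pi$-set for $\overline G$. Since $N\leq A$, we have
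\begin{equation}\label{omega}
|\Omega'_{\overline A}/\overline A|=|\Omega_A/A|.
\end{equation}

Fix $\delta\in\Delta$ and set
$$W=G_\delta,\quad y=\widehat\delta,\quad K=C_N(y),\quad X=WK,\quad F=\delta K.$$
As $W$ centralizes $y$, we have $X=C_{WN}(y)$ and $X\cap N=K$. Thus we may identify $X/K$ with $\overline W$. The set $F$ is the $X$-orbit of $\delta$. Let $F'$ be the $\overline W$-set given by Lemma \ref{replace} for $(X,K,F)$.

The $\pi'$-element $y$ acts trivially on $F$. The equality in Lemma \ref{replace}, applied to $\langle y\rangle$ and to the trivial subgroup, shows that $\overline y$ acts trivially on $F'$. Let $\Delta'$ be the $\overline G$-set induced from $F'$. It is the disjoint union of the blocks $F'\overline g$, where $g$ runs over a right transversal for $WN$ in $G$. Give each point of $F'\overline g$ the label $\overline y^{\,\overline g}$. Since $\overline y$ is central in $\overline W$ and trivial on $F'$, this makes $\Delta'$ a $\pi'$-set for $\overline G$.\vspace{0.13 cm}

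\textbf{2)} $|\Delta'_{\overline B}/\overline B|=|\Delta_B/B|$.\vspace{0.13 cm}

Since $B\cong\overline B$, it suffices by the Cauchy-Frobenius lemma to show that each $b\in B$ has as many fixed points on $\Delta_B$ as $\overline b$ has on $\Delta'_{\overline B}$. We compare the block $\delta Ng$ of $\Delta$ with the block $F'\overline g$ of $\Delta'$. Neither block contributes unless
$$\overline y^{\,\overline g}\in\overline B\quad\text{and}\quad gbg^{-1}\in WN,$$
so assume these conditions.

By Lemma \ref{coprime}(b), we may replace $g$ by an element of $gN$ so that $y^g\in B$. For $n\in N$, the label $y^{ng}$ of $\delta ng$ lies in $y^gN$. Since $B\cap N=1$, this label lies in $B$ exactly when it equals $y^g$, that is, when $n\in K$. Hence $\delta Ng\cap\Delta_B=Fg$.

Set $x=gbg^{-1}$. Then $\overline x\in\overline W$ centralizes $\overline y$, and so $[b,y^g]\in B\cap N=1$. Therefore $x\in C_{WN}(y)=X$. As $x$ is a $\pi'$-element, Lemma \ref{replace} gives
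$$|\Fix_{Fg}(b)|=|\Fix_F(x)|=|\Fix_{F'}(\overline x)|=|\Fix_{F'\overline g}(\overline b)|,$$
as required.\vspace{0.13 cm}

\textbf{3)} $|(\Omega*\Delta)/G|\leq|(\Omega'*\Delta')/\overline G|$.\vspace{0.13 cm}

Consider the $X$-set and the $\overline W$-set
$$\Lambda=\{\omega\in\Omega\mid \omega y=\omega,\ \widehat\omega\in X\},\qquad
\Lambda'=\{D\in\Omega'\mid D\overline y=D,\ \widehat D\in\overline W\}.$$
The $G$-set $\Delta$ is induced from the $X$-set $F$, and every point of $F$ has label $y$. Hence the $G$-orbits on $\Omega*\Delta$ correspond to the $X$-orbits on the pairs $(\omega,f)\in\Lambda\times F$ with $f\widehat\omega=f$. By the Cauchy-Frobenius lemma,
\begin{equation}\label{up}
|(\Omega*\Delta)/G|=\frac1{|X|}\sum_{x\in X}\ \sum_{\omega\in\Fix_\Lambda(x)}|\Fix_F(\langle x,\widehat\omega\rangle)|.
\end{equation}
In the same way,
\begin{equation}\label{down}
|(\Omega'*\Delta')/\overline G|=\frac1{|\overline W|}\sum_{w\in\overline W}\ \sum_{D\in\Fix_{\Lambda'}(w)}|\Fix_{F'}(\langle w,\widehat D\rangle)|.
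\end{equation}
Send a pair $(x,\omega)$ occurring in (\ref{up}) to the pair $(\overline x,\omega N)$, which occurs in (\ref{down}). By Lemma \ref{replace}, the summand does not decrease.

We count the preimages of a given pair $(w,D)$. The set $D\cap\Lambda$ is $K$-invariant, so by Lemma \ref{coprime}(a) it is empty or a single $K$-orbit. For each $\omega\in D\cap\Lambda$, at most $|K_\omega|$ elements $x\in X$ satisfy $\overline x=w$ and $\omega x=\omega$. Thus $(w,D)$ has at most $|K|$ preimages. Since $|X|=|K||\overline W|$, the claim follows.\vspace{0.13 cm}

\textbf{4)} The contradiction.\vspace{0.13 cm}

The theorem holds for $\overline G$ by the choice of $G$. Steps (2) and (3) and equation (\ref{omega}) now give
$$|(\Omega*\Delta)/G|\leq|(\Omega'*\Delta')/\overline G|\leq|\Omega'_{\overline A}/\overline A|\cdot|\Delta'_{\overline B}/\overline B|=|\Omega_A/A|\cdot|\Delta_B/B|.$$
So $G$ is not a counterexample.
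\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Set $L=AR$. Since $L/R$ is a $\pi$-group, $L$ is $\pi$-separable. Moreover, $A$ is a Hall $\pi$-subgroup of $L$, the group $B\cap R$ is a Hall $\pi'$-subgroup of $L$, and $|G:L|=m$.

Let $\Omega$ and $\Delta$ be the sets of $\pi$-elements and $\pi'$-elements of $L$. Let $L$ act on them by conjugation, and let each element be its own label. Then $\Omega*\Delta$ consists of the commuting pairs, and multiplication is an equivariant bijection from $\Omega*\Delta$ onto $L$. Theorem \ref{C} yields $k(L)\leq k(A)k(B\cap R)$. Finally, $k(G)\leq m\,k(L)$ and $k(B\cap R)\leq m\,k(B)$ by \cite{Ga}.
\end{proof}

\section{The proof of Theorem \ref{A}}

It remains to bound $m$ in terms of $k(B)$. Arad and Fisman determined the coprime factorizations of the simple groups. We record what their list says about the factor of odd order.

\begin{lemman}\cite[Theorem 1.1]{AF}\label{list}
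Let $S$ be a nonabelian simple group having a coprime factorization into two proper subgroups, and let $C$ be the factor of odd order. Then one of the following holds:
\begin{enumerate}
\item[a)] $C$ has prime order at least $5$, and $S$ is an alternating group of prime degree, $M_{11}$, $M_{23}$ or $PSL(2,11)$.
\item[b)] $S\cong PSL(r,q)$, where $r$ is a prime and $(r,q-1)=1$, and $C$ is cyclic of order $(q^r-1)/(q-1)$.
\item[c)] $S\cong PSL(2,q)$, where $3<q\equiv3 \pmod 4$, and $C$ is a Borel subgroup, of order $q(q-1)/2$.
\item[d)] $S$ is $M_{11}$, $M_{23}$, $PSL(2,29)$ or $PSL(5,2)$, and $C$ is a Frobenius group of order $11\cdot5$, $23\cdot11$, $29\cdot7$ or $31\cdot5$, respectively.
\end{enumerate}
\end{lemman}

\begin{lemman}\label{estimate}
Let $S$ and $C$ be as in Lemma \ref{list}, and let $e$ be the odd part of $|\mathrm{Out}(S)|$. Then $|C|\,(e\sqrt3)^9\leq k(C)^8$.
\end{lemman}

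\begin{proof}[\textbf{Proof}]
Note that $(\sqrt3)^9<141$. We have $e=1$ in cases (a) and (d). In cases (b) and (c), write $q=p^f$ with $p$ prime. Then $e$ is the odd part of $f$. For $e\geq3$, replacing $e$ by $e+2$ multiplies $e^9$ by at most $(5/3)^9<100$.

In cases (a) and (b) we have $k(C)=|C|\geq5$, so it suffices to show that $141e^9\leq|C|^7$. This is clear if $e=1$. If $e\geq3$, then $|C|\geq q+1\geq2^e+1$. For $e=3$ we have $141\cdot3^9<9^7$. Replacing $e$ by $e+2$ multiplies $(2^e+1)^7$ by at least $3^7$, so the inequality holds for all odd $e$.

In case (c) we have $k(C)=(q+3)/2\geq5$ and $|C|<2k(C)^2$. So it suffices to show that $282e^9\leq k(C)^6$. This is again clear if $e=1$. If $e\geq3$, then $k(C)\geq(3^e+3)/2$. For $e=3$ we have
$$282\cdot3^9=5550606<11390625=15^6.$$
Replacing $e$ by $e+2$ multiplies $((3^e+3)/2)^6$ by at least $8^6$, which completes this case.

In case (d) the values of $k(C)$ are $7$, $13$, $11$ and $11$, and the claim follows from $253\cdot141<7^8$.
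\end{proof}

\begin{propositionn}\label{top}
Let $G=AB$ be a coprime factorization with $|B|$ odd, where $A$ is a $\pi$-group and $B$ is a $\pi'$-group. If $G$ has no nontrivial normal $\pi$-separable subgroup, then $|B|\leq k(B)^8$.
\end{propositionn}

\begin{proof}[\textbf{Proof}]
We may assume that $G\neq1$. Let $N$ be the socle of $G$. By the hypothesis, $N=S_1\times\dots\times S_n$, where each $S_i$ is a nonabelian simple group which is neither a $\pi$-group nor a $\pi'$-group. In particular, $C_G(N)=1$.

A Hall subgroup meets a subnormal subgroup in a Hall subgroup. Hence $S_i=(A\cap S_i)(B\cap S_i)$ is a coprime factorization into proper subgroups, and $B\cap N=C_1\times\dots\times C_n$, where $C_i=B\cap S_i$. Let $e_i$ be the odd part of $|\mathrm{Out}(S_i)|$, and set
$$t=\prod_{i=1}^n e_i\sqrt3.$$

Let $B_0$ be the kernel of the action of $B$ on $\{S_1,\dots,S_n\}$. A permutation group of odd order and degree $n$ has order at most $3^{(n-1)/2}$ by \cite{Di}, so $|B:B_0|\leq(\sqrt3)^n$. Since $C_G(N)=1$, the group $B_0/(B\cap N)$ embeds in $\prod_i\mathrm{Out}(S_i)$. Its order is odd, and therefore $|B:B\cap N|\leq t$.

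By \cite{Ga}, we have $k(B)\geq t^{-1}\prod_i k(C_i)$. Lemma \ref{estimate} now gives
$$|B|\leq t\prod_{i=1}^n|C_i|\leq t^{-8}\prod_{i=1}^n k(C_i)^8\leq k(B)^8.\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Let $\pi$, $R$ and $m$ be as in Theorem \ref{B}, and write $\overline G=G/R$. The factorization $\overline G=\overline A\,\overline B$ satisfies the hypothesis of Proposition \ref{top}. Thus
$$m=|\overline B|\leq k(\overline B)^8\leq k(B)^8.$$
By Theorem \ref{B}, we conclude that $k(G)\leq m^2k(A)k(B)\leq k(A)k(B)^{17}$.
\end{proof}

\section{A question about extensions of $PSL(2,59)$}

If Theorem \ref{C} held for every coprime factorization, it would answer Problem 14.44 completely. The following example shows that it does not.

Let $G=PSL(2,59)=AB$, where $A$ is isomorphic to the alternating group of degree $5$ and $B$ is a Borel subgroup, of order $59\cdot29$. Let $\pi=\{2,3,5\}$, and let $\Omega$ be the set of $\pi$-elements of $G$, each labelled by itself. Let $\Delta$ be the set of right cosets of a cyclic subgroup $T$ of order $30$, with trivial labels.

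The $G$-orbits on $\Omega*\Delta$ correspond to the conjugacy classes of $T$, so there are $30$ of them. On the other hand, $|\Omega_A/A|=k(A)=5$. The group $B$ acts semiregularly on the $3422$ points of $\Delta$, so it has two orbits. The right-hand side in Theorem \ref{C} is therefore only $10$.

This is not a counterexample to Problem 14.44, since we do not know whether such a set $\Delta$ can be approximated by the action on the conjugacy classes of a normal subgroup. It suggests the following test case.

\begin{questionn}
Let $G=AB$ be a coprime factorization with $G/O_{59}(G)\cong PSL(2,59)$, where $A$ is isomorphic to the alternating group of degree $5$. Is it true that $k(G)\leq5\,k(B)$?
\end{questionn}

\end{document}
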